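\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}

\title{The least index of a right-angled Artin group in the outer automorphism group of another}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
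\maketitle

\begin{abstract}
Wiedmer proved that every right-angled Artin group of rank $n$ has finite index in some $\Out(A_\Gamma)$, using graphs $\Gamma$ with about $2n$ vertices. We find the optimal bounds in this theorem for every $n\geq4$. Let $k$ be least with $\binom{k}{\lfloor k/2\rfloor}\geq n-1$. Then $n+4+k$ vertices and index $2^{n+4+k}$ always suffice, and for $\Z^{n-1}*\Z$ neither number can be lowered. For almost all defining graphs, we show that the least number of vertices is exactly $n+4$ and the least index is exactly $2^{n+5}$. The lower bounds apply to all finite-index embeddings, not only to those given by pure symmetric outer automorphisms.
\end{abstract}

\section{Introduction}
A finite graph $\Gamma$ defines a right-angled Artin group $A_\Gamma$, with one generator for each vertex and one commutation relation for each edge. The groups $\Out(A_\Gamma)$ include $\GL_n(\Z)$ and $\Out(F_n)$, and some of them are virtually right-angled Artin groups themselves. Day and Wade \cite{DW} determined when the group $\PSO(A_\Gamma)$ of pure symmetric outer automorphisms is a right-angled Artin group. Wade and Br\"uck \cite[Question 3.4]{WB} asked which groups $A_\Lambda$ have finite index in some $\Out(A_\Gamma)$, and Wiedmer \cite{Wie} proved that all of them do.

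Thus two numbers are attached to each graph $\Lambda$. We write $\nu(\Lambda)$ for the least number of vertices of a graph $\Gamma$ such that $\Out(A_\Gamma)$ has a finite-index subgroup isomorphic to $A_\Lambda$. We write $\iota(\Lambda)$ for the least index of such a subgroup, over all $\Gamma$. If $\Lambda$ has $n\geq3$ vertices, Wiedmer's two constructions give $\nu(\Lambda)\leq2n+6$ and $\iota(\Lambda)\leq2^{2n+9}$. In \cite[Section 4]{Wie} he proposes lowering these numbers, and also studying finite-index subgroups other than $\PSO(A_\Gamma)$. We know of no later improvement of his bounds.

Our main result gives the optimal ones. Put
\[s(m)=\min\Bigl\{k\geq0:\tbinom{k}{\lfloor k/2\rfloor}\geq m\Bigr\}=\log_2m+\tfrac12\log_2\log_2m+O(1).\]

\begin{mainthm}\label{A}
Let $n\geq4$. Every graph $\Lambda$ with $n$ vertices satisfies
\[\nu(\Lambda)\leq n+4+s(n-1)\qquad\text{and}\qquad\iota(\Lambda)\leq2^{\,n+4+s(n-1)}.\]
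Both inequalities are equalities when $A_\Lambda\cong\Z^{n-1}*\Z$.
\end{mainthm}

So the largest index needed in rank $n$ has order $2^nn\sqrt{\log n}$. The hypothesis $n\geq4$ cannot be dropped, as the bound on the index is false for $n=3$.

In Wiedmer's examples $A_\Lambda$ is the subgroup $\PSO(A_\Gamma)$, and the quotient can be made an elementary abelian $2$-group. We also obtain the optimal form of this finer statement.

\begin{mainthm}\label{B}
Let $\Lambda$ have $n\geq4$ vertices. Put $N=n+4+s(n-1)$ if $\Lambda$ has an edge, and $N=n+4+s(n)$ otherwise. There is a graph $\Gamma$ with $N$ vertices such that
\[\PSO(A_\Gamma)\cong A_\Lambda\qquad\text{and}\qquad\Out(A_\Gamma)=\PSO(A_\Gamma)\rtimes(\Z/2\Z)^N.\]
If $A_\Lambda$ is $\Z^{n-1}*\Z$ or $F_n$, there is no graph $\Gamma$ with fewer vertices for which $\PSO(A_\Gamma)$ has finite index and is isomorphic to $A_\Lambda$.
\end{mainthm}

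For a typical graph the logarithmic term disappears, and we can again give exact values.

\begin{mainthm}\label{C}
The proportion of graphs $\Lambda$ on the vertex set $\{1,\dots,n\}$ with $\nu(\Lambda)=n+4$ and $\iota(\Lambda)=2^{n+5}$ tends to $1$ as $n\to\infty$.
\end{mainthm}

Theorem \ref{thm:generic} is a more precise version, with an explicit condition on $\Lambda$.

Our construction keeps Wiedmer's idea of attaching a path with four vertices to $\Lambda$, which gives each vertex of $\Lambda$ one partial conjugation. To destroy transvections he adds a further vertex for each vertex of $\Lambda$. We instead label the vertices of $\Lambda$ by subsets of one small set. This use of antichains is classical in the theory of separating systems; see \cite{Spencer}.

For the lower bounds we show that the extra vertices are forced. The argument for $\Z^{n-1}*\Z$ examines which standard generators commute. Kim, Oh and Tranchida \cite{KOT} used this method to study relative hyperbolicity of $\Out(A_\Gamma)$, and Lemma \ref{lem:tame} is close to their analysis; see also Baik and Kim \cite{BK}. Theorem \ref{C} relies in addition on Huang's rigidity theorem for quasi-isometries \cite{Hua,HK}.

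Section \ref{sec:prelim} collects the background. The construction is given in Section \ref{sec:construction}, and Section \ref{sec:lower} completes the proofs of Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in Section \ref{sec:generic}, and Section \ref{sec:conclusion} describes what remains open. Appendix \ref{app} treats the graphs with at most seven vertices.

\section{Preliminaries}\label{sec:prelim}
\subsection{Graphs}
Graphs are finite and simple. We identify a set of vertices with the subgraph it induces. The set of neighbours of $v$ is $\lk(v)$, and $\st(v)=\lk(v)\cup\{v\}$. We abbreviate
\[\Gamma_v=\Gamma-\st(v),\]
and write $[w]_v$ for the component of $\Gamma_v$ containing $w$. For a set $K$ of vertices, $\partial K$ is the set of vertices outside $K$ with a neighbour in $K$. If $K$ is a component of $\Gamma_v$, then $\partial K\subseteq\lk(v)$. We say that $K$ \emph{covers} a set $U$ if $U\subseteq K\cup\partial K$.

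A vertex $v$ \emph{dominates} a vertex $x\neq v$ if $\lk(x)\subseteq\st(v)$, or equivalently if $x$ has no neighbour in $\Gamma_v$. A graph is \emph{domination-free} if this never happens, and \emph{asymmetric} if its only automorphism is the identity. It is a \emph{join} if its vertices split into two non-empty sets with all edges between them present. A join is the union of two of its stars.

\begin{lem}[{\cite[Lemma 2.1]{DW}}]\label{lem:components}
Let $v$ and $w$ be distinct and non-adjacent. Every component of $\Gamma_v$ other than $[w]_v$ is either contained in $[v]_w$ or is a component of $\Gamma_w$.
\end{lem}

A common component of $\Gamma_v$ and $\Gamma_w$ is said to be \emph{shared} by $v$ and $w$.

We use Sperner's theorem \cite{Sperner} in the following form: a set with $m$ pairwise incomparable subsets has at least $s(m)$ elements.

\subsection{Right-angled Artin groups}
For $J\subseteq\Gamma$, let $A_J\leq A_\Gamma$ be the subgroup generated by $J$. By Servatius \cite{Ser} and Laurence \cite{Lau}, the group $\Aut(A_\Gamma)$ is generated by the inversions of single vertices, the automorphisms of $\Gamma$, and the following maps, which fix all vertices not mentioned.
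\begin{itemize}
\item The \emph{transvections} $x\mapsto xv$ and $x\mapsto vx$, where $v$ dominates $x$.
\item The \emph{partial conjugations} $P_v^K$, where $K$ is a component of $\Gamma_v$. These send each $x\in K$ to $vxv^{-1}$.
\end{itemize}
In both cases $v$ is the \emph{multiplier}. The images of these two kinds of maps generate a finite-index subgroup $\Out^0(A_\Gamma)$ of $\Out(A_\Gamma)$. The product of all partial conjugations with a given multiplier is inner, so any one of them can be left out of this generating set.

An automorphism is \emph{elementary} if it is a transvection, or a partial conjugation $P_v^K$ with $\Gamma_v$ disconnected. Elementary automorphisms generate $\Out^0(A_\Gamma)$ and have infinite order in it. For transvections this is visible in the abelianisation. For $P_v^K$, take $x\in K$ and $y$ in another component of $\Gamma_v$. Then $v,x,y$ generate a free retract, in which $v^pxv^{-p}y$ is not conjugate to $xy$ for $p\neq0$. A vertex is \emph{active} if it is the multiplier of an elementary automorphism.

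The next lemma is checked by evaluating on vertices.

\begin{lem}\label{lem:commute}
Let $\phi$ and $\psi$ be elementary automorphisms with multipliers $v$ and $w$, each of which fixes both $v$ and $w$. They commute in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $w\in\st(v)$;
\item no vertex is moved by both $\phi$ and $\psi$;
\item they are the transvections $x\mapsto xv$ and $x\mapsto wx$.
\end{enumerate}
\end{lem}

\subsection{Pure symmetric outer automorphisms}
The group $\PSO(A_\Gamma)$ is the subgroup of $\Out(A_\Gamma)$ generated by the partial conjugations. It has finite index if and only if $\Gamma$ is domination-free \cite[Appendix A]{WB}.

\begin{lem}\label{lem:index}
Let $\Gamma$ have $N$ vertices. The index of a torsion-free finite-index subgroup of $\Out(A_\Gamma)$ is a multiple of $2^N|\Aut(\Gamma)|$. If $\Gamma$ is domination-free, then
\[\Out(A_\Gamma)=\PSO(A_\Gamma)\rtimes\bigl((\Z/2\Z)^N\rtimes\Aut(\Gamma)\bigr).\]
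\end{lem}
\begin{proof}
Inversions and graph automorphisms generate a group $(\Z/2\Z)^N\rtimes\Aut(\Gamma)$, which acts faithfully on the abelianisation and so embeds in $\Out(A_\Gamma)$. Being finite, it acts freely on the cosets of any torsion-free subgroup. It normalises $\PSO(A_\Gamma)$, which acts trivially on the abelianisation. If there are no transvections, the two subgroups generate $\Out(A_\Gamma)$.
\end{proof}

\begin{defn}
A graph $\Gamma$ is \emph{tame} if it is domination-free and each $\Gamma_v$ has at most two components. In this case, let $W(\Gamma)$ be the set of active vertices. Let $\Theta(\Gamma)$ be the graph on $W(\Gamma)$ in which two vertices are joined unless they are non-adjacent in $\Gamma$ and share a component.
\end{defn}

\begin{thm}[Day--Wade]\label{thm:DW}
If $\Gamma$ is tame, then $\PSO(A_\Gamma)\cong A_{\Theta(\Gamma)}$.
\end{thm}

This is a special case of \cite[Theorem 5.12]{DW}. All support graphs have at most two vertices, so they are forests, and each active vertex contributes exactly one generator.

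\section{Realising right-angled Artin groups with few vertices}\label{sec:construction}
By Theorem \ref{thm:DW} and Lemma \ref{lem:index}, the following result gives the existence part of Theorem \ref{B}.

\begin{thm}\label{thm:construction}
Let $\Lambda$ have $n\geq4$ vertices. Put $k=s(n-1)$ if $\Lambda$ has an edge, and $k=s(n)$ otherwise. There is a graph $\Gamma$ with $n+4+k$ vertices such that
\begin{enumerate}
\item $\Gamma$ is tame and $\Theta(\Gamma)=\Lambda$, and
\item $\Gamma$ is asymmetric.
\end{enumerate}
\end{thm}

A \emph{frame} is a graph $C$ with two disjoint non-empty subsets $C_1$ and $C_2$, each of which covers $C$. A \emph{symmetry} of the frame is an automorphism of $C$ that preserves the unordered pair $\{C_1,C_2\}$.

\begin{defn}
A \emph{labelling} of $\Lambda$ over a frame $C$ consists of a partition $V(\Lambda)=Y\sqcup Z$ and a \emph{label} $T_v\subseteq C$ for each $v\in\Lambda$. We require that $|Z|<|Y|$, that each vertex of $Z$ is adjacent to all other vertices of $\Lambda$, and that conditions (L1)--(L5) below hold.

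The associated graph $\Gamma$ is obtained from the disjoint union of $\Lambda$, $C$ and a path $b_1,a_1,a_2,b_2$ by joining
\begin{itemize}
\item $b_i$ to all of $C_i$, for $i=1,2$;
\item each $v\in\Lambda$ to all of $C\setminus T_v$;
\item each $v\in Y$ to $b_1$ and $b_2$, and each $z\in Z$ to $a_2$ and $b_2$.
\end{itemize}
For $v\in\Lambda$, let $R_v$ be the subgraph $T_v\cup\Lambda_v$ of $\Gamma$. The conditions are as follows.
\begin{enumerate}[label=(L\arabic*)]
\item Each $T_v$ covers $C$ and lies in one component of $R_v$, and $|R_v|\geq2$.
\item For distinct $c,c'\in C$ there is $v\in Y$ with $c\in T_v$ and $c'\notin T_v$.
\item If $u,v\in Y$ are distinct and $T_v\subseteq T_u$, then $u$ has a neighbour $u'\in\Lambda_v$ with $T_v\not\subseteq T_{u'}$.
\item The labels of the vertices of $Z$ are pairwise incomparable, miss $C_1$ and meet $C_2$.
\item At most one pair of vertices of $Y$ have equal labels.
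\end{enumerate}
\end{defn}

Unless we say otherwise, $Z$ is empty. For $k\geq5$, Theorem \ref{thm:construction} follows from the next three lemmas. The cases with $k\leq4$ have $n\leq7$ and are treated in Appendix \ref{app}.

\begin{lem}\label{lem:theta}
The graph $\Gamma$ associated with a labelling is tame, and $\Theta(\Gamma)=\Lambda$.
\end{lem}

\begin{lem}\label{lem:aut}
Every automorphism $\sigma$ of this graph restricts to a symmetry of the frame, preserves $\Lambda$ and satisfies $\sigma(T_v)=T_{\sigma(v)}$. If $Z\neq\emptyset$, it preserves each $C_i$. If $\sigma$ is the identity on $C$, then it is the identity.
\end{lem}

\begin{lem}\label{lem:labels}
Let $\Lambda$ and $k$ be as in Theorem \ref{thm:construction}, with $k\geq5$. Then $\Lambda$ has a labelling over a frame with $k$ vertices and no non-trivial symmetry.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
First let $y\notin\Lambda$. Table \ref{tab:cores} gives a connected set $D\subseteq\Gamma_y$ with at least two vertices that covers $\Gamma-\{y\}$. The existence of $D$ shows that $\Gamma_y$ is connected and that $y$ dominates no vertex. In each row it is immediate that $D$ covers $Y$ and the path, and the last column deals with $C$ and $Z$.

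\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|}
\hline
$y$ & $D$ & $C-\{y\}$ and $Z$ are covered by\\\hline
$a_1$ & $\{b_2\}\cup Y$ & $Y$, using (L2)\\
$a_2$ & $\{b_1\}\cup Y$ & $Y$, using (L2)\\
$b_1$ & $\{a_2,b_2\}\cup C_2$ & $C_2$ and $a_2$\\
$b_2$ & $\{a_1,b_1\}\cup C_1$ & $C_1$, using (L4)\\
$c\in C\setminus C_i$ & $\{a_1,a_2,b_i\}\cup\{v\in Y:c\in T_v\}$ & $D\cap Y$, using (L2), and $a_2$\\\hline
\end{tabular}
\caption{Connected subsets of $\Gamma_y$ for $y\notin\Lambda$}\label{tab:cores}
\end{table}

Next let $v\in Y$. Then $\Gamma_v$ is the union of $\{a_1,a_2\}$ and $R_v$, with no edges between them. The first set covers $b_1$, $b_2$ and $Z$. Let $D$ be the component of $R_v$ that contains $T_v$. It covers $C$ by (L1). Let $u\in Y-\{v\}$. If $T_v\not\subseteq T_u$, then $u$ has a neighbour in $T_v$. Otherwise, the neighbour $u'$ from (L3) lies in $R_v$ and has a neighbour in $T_v$, so $u'\in D$. Thus $D$ covers $Y-\{v\}$, and in particular $D=R_v$. So $\Gamma_v$ has two components, each with at least two vertices, and it covers $\Gamma-\{v\}$. Hence $v$ dominates no vertex.

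Finally let $z\in Z$. Here $R_z=T_z$. By (L1) and (L4), the components of $\Gamma_z$ are $\{a_1,b_1\}$ and $T_z$, and both have at least two vertices. The first covers $a_2$ and $Y$. The second covers $C$, $b_2$ and $Z-\{z\}$. Again $z$ dominates no vertex.

So $\Gamma$ is tame and $W(\Gamma)=V(\Lambda)$. Two non-adjacent vertices of $\Lambda$ lie in $Y$ and share $\{a_1,a_2\}$. Therefore $\Theta(\Gamma)=\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:aut}]
The automorphism $\sigma$ preserves $V(\Lambda)=W(\Gamma)$. The vertices $a_1$ and $a_2$ have degrees $2$ and $2+|Z|$, and each $b_i$ has degree at least $2+|Y|$. Each $c\in C$ has degree at least $3$, because it has a neighbour in each of $Y$, $C_1\cup\{b_1\}$ and $C_2\cup\{b_2\}$.

If $Z=\emptyset$, it follows that $\sigma$ preserves $\{a_1,a_2\}$ and hence $\{b_1,b_2\}$. If $Z\neq\emptyset$, then $\sigma$ fixes $a_1$, and also its neighbours $a_2$ and $b_1$, whose degrees differ. It then fixes $b_2$, the only other neighbour of $a_2$ outside $\Lambda$. In both cases $\sigma$ preserves $C$, $Y$ and $Z$, and the first two assertions follow.

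Suppose that $\sigma$ is the identity on $C$. Then it fixes the path and preserves the label of each vertex. By (L4) and (L5), it is the identity or a transposition. If a transposition is a graph automorphism, the two vertices it moves dominate each other. This is excluded by Lemma \ref{lem:theta}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:labels}]
Put $j=\lceil k/2\rceil$. We obtain $C$ from the complete graph on $c_1,\dots,c_k$ by deleting the edges in Table \ref{tab:frames}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & deleted edges & $C_1$ & $C_2$\\\hline
$5$ & $c_1c_2$ & $\{c_2,c_4\}$ & $\{c_5\}$\\
$6$ & $c_1c_2,\ c_3c_4$ & $\{c_4,c_6\}$ & $\{c_2,c_3,c_5\}$\\
$\geq7$ & $c_ic_{i+1}$ for $1\leq i<k$ & $\{c_1,c_2\}$ & $\{c_3,\dots,c_k\}$\\\hline
\end{tabular}
\caption{The frames}\label{tab:frames}
\end{table}

Both $C_i$ cover $C$. Since $|C_1|\neq|C_2|$, a symmetry preserves each of them. It also preserves the set of deleted edges, and in each row this forces it to be trivial.

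Call a subset of $C$ \emph{good} if it is connected and covers $C$. Supersets of good sets are good, and a good label with at least two elements satisfies (L1). Every set with $j$ elements is good. Indeed, for $k\leq6$ we have $j=3$ and the deleted edges are disjoint. For $k\geq7$ we have $j\geq4$, and the deleted edges form a path, which contains neither a vertex of degree three nor a $4$-cycle. In particular $C\setminus C_1$ is good. Since $\{c_1,c_k\}$ is good, there is also a good set with $j-1$ elements.

By the definition of $k$ we have $k\leq n\leq\binom kj+1$. If $n\leq\binom kj$, label the vertices of $\Lambda$ by distinct $j$-sets, including the $k$ cyclic intervals $\{c_{i+1},\dots,c_{i+j}\}$, with indices modulo $k$. The intervals give (L2), and (L3)--(L5) hold trivially.

Now let $n=\binom kj+1$. Then $\Lambda$ has an edge. We choose a vertex $w$ and label the other vertices bijectively by the $j$-sets. It remains to specify $w$ and $T_w$, and to constrain the bijection.

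\emph{Case 1: some vertex $w$ is adjacent to all others.} Take $Z=\{w\}$ and $T_w=C\setminus C_1$. Then (L4) holds and (L3) is vacuous.

\emph{Case 2: there are two vertices $u,w$, neither of which dominates the other in $\Lambda$.} Take $T_w=T_u$. Each of the two has a neighbour outside the star of the other. This neighbour is labelled by a different $j$-set, so (L3) holds.

Suppose that neither case applies, and let $t$ have maximal degree in $\Lambda$. By comparing degrees, any vertex that dominates $t$ is also dominated by $t$. So $t$ dominates every other vertex, and hence all vertices outside $\st(t)$ are isolated. There is at least one such vertex, and $t$ has a neighbour.

\emph{Case 3: there are at least $j+1$ isolated vertices.} Take $w=t$, and let $T_t$ have $j+1$ elements. Give its $j$-subsets to isolated vertices. The only instances of (L3) have $u=t$ and $v$ isolated, and any neighbour of $t$ serves as $u'$.

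\emph{Case 4: there are at most $j$ isolated vertices.} Take $w$ isolated, and let $T_w$ be a good set with $j-1$ elements. Since $n\geq k+2$, the vertex $t$ has at least $k-j+1$ neighbours. Give the $k-j+1$ sets of size $j$ that contain $T_w$ to neighbours of $t$. The only instances of (L3) have $v=w$ and $u\in\lk(t)$, and we take $u'=t$.
\end{proof}

\section{Optimality of the construction}\label{sec:lower}
Two groups are \emph{commensurable} if they have isomorphic finite-index subgroups.

\begin{thm}\label{thm:lower}
Let $\Gamma$ have $N$ vertices.
\begin{enumerate}
\item If $\Out(A_\Gamma)$ is commensurable with $\Z^m*\Z$ and $m\geq2$, then $N\geq m+5+s(m)$.
\item If $\PSO(A_\Gamma)$ has finite index in $\Out(A_\Gamma)$ and is free of rank $n\geq2$, then $N\geq n+4+s(n)$.
\end{enumerate}
\end{thm}

We need two lemmas. The first reduces the problem to tame graphs, and the second shows that these must resemble the graphs of Section \ref{sec:construction}.

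\begin{lem}\label{lem:tame}
Let $\Out(A_\Gamma)$ be commensurable with $\Z^m*\Z$. Suppose that $m\geq2$, or that $m=1$ and $\Gamma$ is domination-free. Then $\Gamma$ is tame and $\Theta(\Gamma)$ is disconnected.
\end{lem}

\begin{lem}\label{lem:common}
Let $\Gamma$ be tame, and suppose that $\Theta(\Gamma)$ has at least two vertices and is not a join. Put $W=W(\Gamma)$.
\begin{enumerate}
\item There is a set $L$ that is a component of $\Gamma_v$ for all $v\in W$. In particular, $\Theta(\Gamma)$ is the subgraph of $\Gamma$ induced by $W$.
\item The sets $W$, $L$ and $B=\partial L$ are disjoint. Each vertex of $W$ is adjacent to all of $B$ and to no vertex of $L$.
\item We have $|L\cup B|\geq4$. If equality holds, then $L=\{a_1,a_2\}$ and $B=\{b_1,b_2\}$, with $\lk(a_1)=\{a_2,b_1\}$ and $\lk(a_2)=\{a_1,b_2\}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
Write $G=\Out(A_\Gamma)$ and $G^0=\Out^0(A_\Gamma)$. Let $H\leq G$ be a finite-index subgroup that embeds in $\Z^m*\Z$. In that free product, and hence in $H$, centralisers of non-trivial elements are abelian and malnormal. For $g,h\in G$ of infinite order, write $g\approx h$ if they have commuting non-zero powers. This is an equivalence relation.

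Let $S$ be the stabiliser of an equivalence class under conjugation. It contains the class, and $S\cap H$ is abelian by malnormality. So all elements of infinite order in $S$ are equivalent, which gives
\begin{equation}\label{eq:malnormal}
h^{-1}gh\approx g\quad\Longrightarrow\quad h\approx g
\end{equation}
for $g,h$ of infinite order.

Elementary automorphisms with the same multiplier commute, so $\approx$ induces an equivalence relation on the active vertices. It has at least two classes, since otherwise $G^0$ would be virtually abelian. Let $v\not\approx w$ be active.

\emph{Step 1: $v$ and $w$ are not adjacent.} Suppose they are. By Lemma \ref{lem:commute}(a), we may assume that every elementary automorphism with multiplier $v$ moves $w$. So the only one is $\tau\colon w\mapsto wv$. In particular $m\geq2$, $\st(w)\subseteq\st(v)$, and $\Gamma_v\subseteq\Gamma_w$ is connected or empty.

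If $\Gamma_w$ were disconnected, one of its components $K$ would lie in $\lk(v)$. Then $P_w^K$ would commute with $\tau$, contrary to $v\not\approx w$. Moreover, $w$ dominates no vertex $x\neq v$, since $v$ would dominate $x$ too. So the only elementary automorphism with multiplier $w$ is $\tau'\colon v\mapsto vw$, and $\st(v)=\st(w)$.

Suppose that $u$ is a third active vertex. If $u$ dominates $v$ or $w$, then it dominates both and is adjacent to both. In that case $w\mapsto wu$ commutes with $\tau$, and $v\mapsto vu$ commutes with $\tau'$. Otherwise some elementary automorphism with multiplier $u$ fixes $v$ and $w$, and it commutes with $\tau$ and $\tau'$ by Lemma \ref{lem:commute}(b). Either way $v\approx u\approx w$, which is false. Thus $G^0=\langle\tau,\tau'\rangle\cong\SL_2(\Z)$. This is impossible, as $G^0$ contains $\Z^2$.

\emph{Step 2: every component of $\Gamma_v$ other than $[w]_v$ is shared with $w$, and at most one is shared.} We claim that no elementary automorphism $\phi$ with multiplier $v$ moves only vertices of $[v]_w$. Otherwise $[v]_w$ has at least two vertices, so $w$ dominates none of them. Then some elementary automorphism with multiplier $w$ fixes $[v]_w$ pointwise, and it commutes with $\phi$ by Lemma \ref{lem:commute}(b). This proves the claim, and the first assertion now follows from Lemma \ref{lem:components}. If $L\neq L'$ were both shared, then $P_v^L$ and $P_w^{L'}$ would commute.

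\emph{Step 3: $v$ dominates no vertex $x\neq w$.} Suppose it does. If $x$ is adjacent to $v$, then $\st(x)\subseteq\st(v)$, so $x\in[v]_w$. This contradicts the claim in Step 2. Otherwise $\{x\}$ is a component of $\Gamma_v$. It is shared by Step 2, so $w$ also dominates $x$. Lemma \ref{lem:commute}(c) then gives $v\approx w$.

\emph{Step 4: $v$ does not dominate $w$.} Suppose it does, so that $m\geq2$, and let $\rho$ be the transvection $w\mapsto wv$. Assume first that $v$ and $w$ share a component $L$. The automorphism $\pi=(P_w^L)^{-1}P_v^LP_w^L$ conjugates the vertices of $L$ by $wvw^{-1}$ and fixes the others. Since $\rho$ fixes $wvw^{-1}$, it commutes with $\pi$. Thus $\pi\approx\rho\approx P_v^L$, and \eqref{eq:malnormal} gives $P_w^L\approx P_v^L$, a contradiction.

So no component is shared. Steps 2 and 3 also hold with $v$ and $w$ exchanged. Hence $\Gamma_v=\{w\}$, the graph $\Gamma_w$ is connected, and the active vertex $w$ must dominate $v$. This gives $\Gamma_w=\{v\}$. All other vertices are adjacent to both $v$ and $w$, so they are inactive by Step 1. Therefore $G^0$ is generated by automorphisms of the direct factor $\langle v,w\rangle\cong F_2$, and it embeds in $\Out(F_2)\cong\GL_2(\Z)$. Again this is impossible.

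Every active vertex $v$ is inequivalent to some active $w$. So Steps 2--4 show that $\Gamma$ is tame, and that inequivalent active vertices share a component. By Step 1 they are not joined in $\Theta(\Gamma)$, which is therefore disconnected.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:common}]
Let $v\in W$, and let $K$ and $L$ be the components of $\Gamma_v$. We claim that $v$ cannot share $L$ with a non-neighbour $w$ and $K$ with a non-neighbour $u$.

Suppose it does. Then $w\in K$ and $u\in L$. A vertex of $\partial K$ is adjacent to both $v$ and $u$, so it lies in $\partial L$. Thus $\partial K\subseteq\partial L\subseteq\lk(w)$, and $K-\st(w)$ is a union of components of $\Gamma_w$. These components are $L$ and $[v]_w$, and neither lies in $K$. So $K\cup\partial K\subseteq\st(w)$. If $K=\{w\}$, then $v$ dominates $w$. Otherwise $w$ dominates the other vertices of $K$. This contradiction proves the claim.

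Each edge in the complement of $\Theta(\Gamma)$ determines a shared component. By the claim, edges with a common endpoint determine the same one. The complement is connected, so this gives the set $L$. The rest of parts 1 and 2 follows, as $B\subseteq\lk(v)$ for every $v\in W$.

For part 3, suppose that $|L\cup B|\leq4$. The set $L$ is not a single vertex, as that vertex would be dominated. Each of the eight connected graphs with three or four vertices has at least two dominated vertices. So if $|L|\geq3$, some vertex of $L$ is dominated in the graph $L\cup B$, and hence in $\Gamma$. Therefore $L$ is an edge $\{a_1,a_2\}$. Each $a_i$ has a neighbour $b_i$ outside the star of the other, and part 3 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In both parts Lemmas \ref{lem:tame} and \ref{lem:common} apply. So $\PSO(A_\Gamma)\cong A_W$ has finite index, and the subgraph $W$ is disconnected.

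In part 1, the group $A_W$ contains $\Z^m$. Its cohomological dimension is the size of a largest clique in $W$, so $W$ contains a clique $Q$ with $m$ vertices. Choose $w$ in another component of $W$. The stars of the vertices of $Q$ all have the same intersection with $Q\cup\{w\}\cup L\cup B$, a set of at least $m+5$ vertices. Let $R$ be the set of remaining vertices. Since $\Gamma$ is domination-free, the sets $\lk(v)\cap R$ for $v\in Q$ are pairwise incomparable. Sperner's theorem gives $|R|\geq s(m)$.

In part 2, the graph $W$ has $n$ vertices and no edges. Their links have the same intersection with $W\cup L\cup B$, a set of at least $n+4$ vertices. As before, at least $s(n)$ vertices remain.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Theorem \ref{B} follows from Theorems \ref{thm:construction} and \ref{thm:lower}. It gives the inequalities of Theorem \ref{A} when $\Lambda$ has an edge. Otherwise $A_\Lambda=F_n$. The commutator subgroup of $\SL_2(\Z)$ is free of rank two and has index $24$ in $\GL_2(\Z)=\Out(\Z^2)$. So $F_n$ embeds in $\Out(\Z^2)$ with index $24(n-1)\leq2^{n+4}$. The equalities for $\Z^{n-1}*\Z$ follow from Theorem \ref{thm:lower} with $m=n-1$ and from Lemma \ref{lem:index}.
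\end{proof}

\section{Generic right-angled Artin groups}\label{sec:generic}
\begin{thm}\label{thm:generic}
Let $\Lambda$ be an asymmetric graph with $n$ vertices such that $\Out(A_\Lambda)$ is finite and $V(\Lambda)$ is not a union of six or fewer stars. Then $\nu(\Lambda)=n+4$ and $\iota(\Lambda)=2^{n+5}$.
\end{thm}

This implies Theorem \ref{C}. Almost all graphs are asymmetric \cite{ER}, and almost all have finite $\Out(A_\Lambda)$ \cite{CF}. The proportion that are unions of six stars is at most $n^6(63/64)^{n-6}$.

Fix $\Lambda$ as in the theorem and put $A=A_\Lambda$. Then $\Lambda$ is domination-free, has an edge and is not a join, and every $\Lambda_v$ is connected. We use the following known results.
\begin{enumerate}[label=(F\arabic*)]
\item The centraliser of a non-trivial element of $A$ is cyclic, or is conjugate into $A_J$ for a join $J\subseteq\Lambda$ \cite{Ser}. Two non-commuting elements of $A$ generate a free group \cite{Bau}.
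\item As $\Lambda$ is not a join, the quotient of $A$ by a non-trivial finitely generated normal subgroup is virtually abelian \cite{CL}.
\item For every $\Gamma$, the kernel of the action of $\Out(A_\Gamma)$ on $H_1(A_\Gamma;\Z)$ is finitely generated \cite[Theorem B]{Day}.
\item For every $\Gamma$, the kernel of the action of $\Out(A_\Gamma)$ on $H_1(A_\Gamma;\Z/3\Z)$ is residually a finite $3$-group. This is a theorem of Paris \cite{Par}, whose hypotheses hold for $A_\Gamma$ by \cite{Min,Toi}; compare \cite[Corollary 7.4]{Toi}.
\item As $\Out(A)$ is finite and $A\not\cong\Z$, every quasi-isometry $A\to A$ is at bounded distance from a unique bijection that induces an automorphism of the poset of \emph{standard flats}. These are the cosets $aA_J$ with $J$ a possibly empty clique. See \cite{Hua} and \cite[Theorem 1.3]{HK}.
\end{enumerate}

Suppose that $A$ is a finite-index subgroup of $G=\Out(A_\Gamma)$, and put $G^0=\Out^0(A_\Gamma)$. We show in three lemmas that Lemma \ref{lem:common} applies to $\Gamma$.

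\begin{lem}\label{lem:chains}
No vertex of $\Gamma$ both dominates and is dominated. No element of infinite order in $G^0$ is conjugate in $G^0$ to its inverse.
\end{lem}

\begin{lem}\label{lem:three}
The abelianisation of $G^0$ has rank at least $n$. The group $G^0$ is not generated by the centralisers in $G^0$ of three elements of infinite order.
\end{lem}

\begin{lem}\label{lem:generictame}
The graph $\Gamma$ is tame, and $\Theta(\Gamma)$ has at least $n$ vertices and is not a join.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:chains}]
Let $\bar G$ be the image of $G$ in $\GL(H_1(A_\Gamma;\Z))$. Suppose that $z$ dominates $y$ and $y$ dominates $x$. The corresponding elementary matrices generate $\SL_2(\Z)$ if $z=x$, and a Heisenberg group otherwise. So $\bar G$ is not virtually abelian. By (F2) and (F3), the map $A\to\bar G$ is injective, and its image has finite index.

By (F1), $\bar G$ then contains no Heisenberg group. So $z=x$, and no third vertex dominates, or is dominated by, $x$ or $y$. Hence the image of $G^0$ is a direct product $\SL_2(\Z)\times E$. The factor $E$ is infinite, because $A$ contains $\Z^2$. Thus a finite-index subgroup of $A$ is a product of two non-trivial groups, and every element of $A$ has a non-zero power with non-cyclic centraliser. But no non-zero power of the product of all vertices of $\Lambda$ is conjugate into $A_J$ with $J\neq\Lambda$. This contradicts (F1).

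It follows that the matrices of any two transvections commute. So the cube of every element of $G^0$ lies in the kernel in (F4). If $tgt^{-1}=g^{-1}$ in $G^0$, then $t^3$ inverts $g^3$. In a finite $3$-group only the identity is conjugate to its inverse, so $g^3=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
Choose a finite-index normal subgroup $H$ of $G$ contained in $A\cap G^0$. For $J\subseteq\Lambda$, say that $h\in H$ has \emph{type $J$} if it lies in $aA_Ja^{-1}$ for some $a\in A$.

We first show that conjugation by $t\in G$ preserves types. Conjugation by $t$ on $H$ extends to a quasi-isometry of $A$. Let $\Phi$ be the bijection given by (F5). By uniqueness, $\Phi(ha)=tht^{-1}\Phi(a)$ for $h\in H$ and $a\in A$. The standard flats through any point form a copy of the poset of cliques of $\Lambda$. So $\Phi$ induces an automorphism of $\Lambda$ at each point, and this is trivial because $\Lambda$ is asymmetric. Hence $\Phi(a\langle x\rangle)=\Phi(a)\langle x\rangle$ for all $a\in A$ and $x\in\Lambda$, and so $\Phi(aA_J)=\Phi(a)A_J$ for all $J$. If $h$ stabilises $aA_J$, then $tht^{-1}$ stabilises $\Phi(a)A_J$, as required.

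Fix $x\in\Lambda$, and let $U$ be the subgroup $HA_{\st(x)}$ of $A$. For a word $y_1^{e_1}\cdots y_r^{e_r}$ in the vertices of $\Lambda$, add up those $e_i$ for which
\[y_i=x\quad\text{and}\quad y_1^{e_1}\cdots y_{i-1}^{e_{i-1}}\in U.\]
Since $\st(x)\subseteq U$, the sum is unchanged by free cancellation and by the defining relations. It defines a map $f\colon A\to\Z$ with $f(ha)=f(h)+f(a)$ for $h\in H$. If $h=aba^{-1}\in H$, then $f(h)=f(ab)-f(a)$. So $f$ vanishes on elements of type $J$ when $x\notin J$. Also, for $ax^qa^{-1}\in H$, the value $f(ax^qa^{-1})$ is $q$ if $a\in U$, and is $0$ otherwise.

Let $\chi_x\colon G^0\to\Z$ be the transfer of the homomorphism $f|_H$. As $H$ is normal,
\[\chi_x(h)=\sum_{tH\in G^0/H}f(t^{-1}ht)\qquad\text{for }h\in H.\]
Thus $\chi_x$ also vanishes on elements of type $J$ when $x\notin J$.

Choose $p>0$ with $x^p\in H$. We claim that $\chi_x(x^p)>0$. Each $t^{-1}x^pt$ has the form $ax^qa^{-1}$. If its contribution is non-zero, then $a\in U$, so we may take $a\in H$. Then $ux^pu^{-1}=x^q$ for some $u\in G^0$. A power $u^e\in A$ with $e>0$ conjugates $x^{p^e}$ to $x^{q^e}$, so $q=\pm p$. Lemma \ref{lem:chains} gives $q=p$. The trivial coset contributes $p$, and the claim follows.

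Hence the image of $\chi=(\chi_x)_{x\in\Lambda}$ spans $\Q^{V(\Lambda)}$, which proves the first assertion. Let $g\in G^0$ have infinite order. Its centraliser meets $H$ in a finite-index subgroup, which centralises a non-trivial element of $A$. By (F1), the image of this centraliser under $\chi$ lies either in a line, or in the coordinate subspace given by a union of two stars.

Suppose that three such centralisers generate $G^0$, and that $r$ of them are of the first kind. Then at most $r$ vertices of $\Lambda$ lie outside a union of $2(3-r)$ stars. So $V(\Lambda)$ is a union of at most six stars, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generictame}]
Suppose that $v$ dominates $x$. Let $S\leq G^0$ be generated by the centralisers of $\rho\colon x\mapsto xv$, of $\lambda\colon x\mapsto vx$ and, if $x$ is active, of one elementary automorphism with multiplier $x$. By Lemma \ref{lem:chains}, no transvection moves $v$. So $G^0$ is generated by the elementary automorphisms that fix $v$. Let $\psi$ be one of them, with multiplier $u$.

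If $u=x$, then $\psi\in S$. If $u\neq x$, and either $u\in\st(v)$ or $\psi$ fixes $x$, then $\psi$ commutes with $\rho$. A transvection that moves $x$ commutes with $\rho$ or $\lambda$. The remaining case is $\psi=P_u^K$ with $u\notin\st(v)$ and $x\in K\neq[v]_u$. Here $K$ misses $\st(v)\supseteq\lk(x)$, so $K=\{x\}$. Then $\psi$ lies in the group generated by the transvections that move $x$. Hence $S=G^0$, contrary to Lemma \ref{lem:three}. So $\Gamma$ is domination-free.

Suppose that some $\Gamma_v$ has distinct components $K_1,K_2,K_3$. The group $G^0$ is generated by the elementary automorphisms $P_w^K$ with $v\notin K$. If $w\in\st(v)$, then $P_w^K$ commutes with every $P_v^{K_i}$. Otherwise $K$ lies in one component of $\Gamma_v$ by Lemma \ref{lem:components}. So some $K_i$ misses $K\cup\{w\}$, and $P_w^K$ commutes with $P_v^{K_i}$. This again contradicts Lemma \ref{lem:three}.

Thus $\Gamma$ is tame and $G^0\cong A_{\Theta(\Gamma)}$. A product of two non-trivial torsion-free groups is generated by two centralisers of elements of infinite order. So both assertions about $\Theta(\Gamma)$ follow from Lemma \ref{lem:three}.
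\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemmas \ref{lem:generictame} and \ref{lem:common}, the graph $\Gamma$ has at least $n+4$ vertices. If it has exactly $n+4$, its vertex set is $W(\Gamma)\cup\{a_1,a_2,b_1,b_2\}$. Exchanging $a_1$ with $a_2$ and $b_1$ with $b_2$ is then a graph automorphism. In either case, Lemma \ref{lem:index} shows that $2^{n+5}$ divides the index of $A$.

Conversely, form $\Gamma$ from $\Lambda$ and a path $b_1,a_1,a_2,b_2$ by joining $b_1$ and $b_2$ to all of $\Lambda$. Then
\[\Gamma_{a_i}=\{b_{3-i}\}\cup\Lambda,\qquad\Gamma_{b_i}=\{a_{3-i},b_{3-i}\},\qquad\Gamma_v=\{a_1,a_2\}\sqcup\Lambda_v\quad(v\in\Lambda).\]
Since $\Lambda$ is domination-free and each $\Lambda_v$ is connected, $\Gamma$ is tame and $\Theta(\Gamma)=\Lambda$. An automorphism of $\Gamma$ preserves $W(\Gamma)=V(\Lambda)$ and so fixes it pointwise. Hence $|\Aut(\Gamma)|=2$, and $\PSO(A_\Gamma)\cong A_\Lambda$ has index $2^{n+5}$.
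\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}
We have determined the largest values of $\nu$ and $\iota$ in every rank $n\geq4$, and their values for almost all graphs. We have not determined the largest values for $n\leq3$, and we have no formula for an arbitrary individual graph. Such a formula would have to allow transvections, as the example of free groups shows.

It would also be interesting to know for which $\Lambda$ the least index is attained by a subgroup $\PSO(A_\Gamma)$. By our results, this holds for $\Z^{n-1}*\Z$ with $n\geq4$ and for almost all graphs, and it fails for $F_n$ with $n\geq2$.

\appendix
\section{Small graphs}\label{app}
We finish the proof of Theorem \ref{thm:construction} and then show that Theorem \ref{A} fails for $n=3$. Labels are written as strings of indices, so $13$ means $\{c_1,c_3\}$. Cases 1--4 and the vertex $t$ are those in the proof of Lemma \ref{lem:labels}.

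\subsection*{Frames with four vertices}
We have $k=4$ when $n=4$ and $\Lambda$ has no edge, when $n\in\{5,6\}$, and when $n=7$ and $\Lambda$ has an edge. Let $C$ be the complete graph on $c_1,\dots,c_4$ without the edge $c_1c_3$. Put $C_1=\{c_2\}$ and $C_2=\{c_3,c_4\}$. This frame has no non-trivial symmetry, so it suffices to find a labelling.

Every set containing $c_2$ or $c_4$ is good. The set $13$ covers $C$ but is not connected. A vertex $v$ with label $13$ still satisfies (L1) if some vertex of $\Lambda_v$ has label $24$ or $2$, since that vertex is adjacent to $c_1$ and $c_3$. The labels $12,23,34,14$ ensure (L2).
\begin{itemize}
\item For $n\in\{4,5\}$, use $12,23,34,14$, and also $24$ if $n=5$.
\item If $\Lambda$ is complete and $n\in\{6,7\}$, let $Y$ consist of five vertices with these five labels. Label $Z$ by $14$ if $n=6$, and by $14$ and $34$ if $n=7$.
\item If $\Lambda$ is not complete and $n=6$, use all six pairs, giving $13$ and $24$ to non-adjacent vertices.
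\item If $\Lambda$ is not complete and $n=7$, follow Cases 1--4 with $j=2$. In Case 1, give $13$ and $24$ to non-adjacent vertices. In Case 2, take $T_u=T_w=24$, and give $13$ to a neighbour of $u$ outside $\st(w)$. In Case 3, take $T_t=123$, so that $13$ labels an isolated vertex. In Case 4, give the isolated vertex $w$ the label $2$; then $|R_w|\geq2$ still holds.
\end{itemize}

\subsection*{Frames with three vertices}
We have $k=3$ when $n=4$ and $\Lambda$ has an edge. Let $C$ be a triangle, with $C_1=\{c_1\}$ and $C_2=\{c_2\}$. Every non-empty subset is good, and the only non-trivial symmetry exchanges $c_1$ and $c_2$.

Cases 1 and 2 apply with $j=2$, where in Case 2 we let $13$ be the repeated label. If neither applies, $\Lambda$ consists of $\st(t)$ and one or two isolated vertices. If there is one, label it $1$, label $t$ by $23$, and label the neighbours of $t$ by $12$ and $13$. If there are two, label them $1$ and $3$, label $t$ by $13$, and label its neighbour by $2$. Condition (L3) holds as in Cases 4 and 3 respectively. Each vertex with a one-element label has a non-neighbour in $\Lambda$, so (L1) holds too. The other conditions are immediate.

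In Case 1 we have $Z\neq\emptyset$. In the other cases, exchanging $c_1$ and $c_2$ does not preserve the multiset of labels. So $\Gamma$ is asymmetric by Lemma \ref{lem:aut}, and Theorem \ref{thm:construction} is proved.

\subsection*{Rank three}
For $n=3$, the bound on the index in Theorem \ref{A} would be $2^9$. We show that $\Z^2*\Z$ needs index at least $2^{10}$. By Theorem \ref{thm:lower} and Lemma \ref{lem:index}, it is enough to find a non-trivial automorphism of any graph $\Gamma$ with nine vertices for which $\Out(A_\Gamma)$ is virtually $\Z^2*\Z$.

Equality holds throughout the proof of Theorem \ref{thm:lower}. So $L\cup B$ is as in part 3 of Lemma \ref{lem:common}, $Q=\{v_1,v_2\}$ and $R=\{c_1,c_2\}$, with $\lk(v_i)\cap R=\{c_i\}$. Neither $v_i$ dominates $w$, so $w$ is adjacent to both $c_i$. Neither $c_i$ is active, since $A_W$ does not contain $F_2\times\Z$. So $\Gamma_{c_i}$ is connected. It contains $L$ and $v_{3-i}$, so $c_i$ has at most one neighbour in $B$.

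If $b_2$ had no neighbour in $R$, the connectedness of $\Gamma_{b_1}$ would force $R\subseteq\lk(b_1)$. Then $b_1$ would dominate $c_1$. The same holds with $b_1$ and $b_2$ exchanged. So the edges between $B$ and $R$ form a perfect matching. Fixing $w$ and exchanging the two vertices in each of $Q$, $R$, $B$ and $L$ is therefore an automorphism of $\Gamma$.

\end{document}
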